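# What Does the Korringa Ratio Measure When Diffusion Modes Interact?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the scaling equation for all joint moments of the local Knight shift and the local nuclear relaxation rate in a dirty two-dimensional metal. It holds at any Stoner enhancement and sums the leading logarithms to all orders in the disorder. The disorder enhancement of the Korringa ratio found by Shastry and Abrahams is one of several terms of the same order. Their sum changes sign at a Stoner factor of 2.36, and at large Stoner factor disorder drives the ratio from 1 to 1/9. The ratio is tied, without adjustable parameters, to the growth of the inhomogeneous linewidth on cooling. At strong coupling we obtain the exponents of all moments of $1/T_1$ and a universal distribution of the local Korringa ratio. In three dimensions we find a $\sqrt T$ term from which the Stoner factor can be read off.

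## Introduction

The Knight shift $K$ and the relaxation rate $1/T_1$ probe the same electron spin density. The ratio $\mathcal K\propto 1/(T_1TK^2)$, normalized to unity for free electrons [1], is therefore a common gauge of magnetic correlations. Ferromagnetic correlations tend to lower it [2] and disorder tends to raise it [3,4].

Shastry and Abrahams (SA) [5] combined the two effects by inserting the disorder-averaged diffusive susceptibility [6] into the RPA. In two dimensions, at weak disorder, they found

$$\mathcal K_{\rm SA}=1+s,\qquad s=\frac{\ln\kappa^{-2}}{\pi k_F\lambda},\tag{1}$$

independently of the interaction. Here $\lambda$ is the mean free path and $\kappa$ is an infrared cutoff. Lee and Choi [7] extended this scheme to finite temperature in three dimensions. They obtained $T^2$ corrections, and noted that disorder can lower $\mathcal K$ by shifting the static susceptibility.

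Two known effects lie outside these treatments. First, the local density of states has logarithmically large fluctuations [8], which broaden the NMR line of noninteracting electrons [4,9]. Second, the interaction of diffusion modes renormalizes the susceptibility and the Stoner factor [10–12]. The two have been combined for the tunneling density of states [13]. That quantity is not gauge invariant, however, and it does not determine a spin correlation function. We know of no corresponding calculation for NMR. Kölbl *et al.* [14], who observed a breakdown of the Korringa law in metallic GaAs, remarked on the lack of such a theory.

To state the problem, consider a nucleus at $\mathbf r$ in a given sample, with a contact hyperfine coupling. We set $\hbar=k_B=\mu_B=1$. Its shift and its $1/T_1T$ are proportional, respectively, to

$$p_1=\frac12\int d\mathbf r'\,\chi(\mathbf r,\mathbf r';0),\qquad p_2=\frac{\chi''(\mathbf r,\mathbf r;\omega_0)}{2\pi\omega_0},\tag{2}$$

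where $\omega_0$ is the NMR frequency. Both vary from site to site. With $K$ the mean shift and $\Delta K$ its rms spread, we define

$$\mathcal K=\frac{\langle p_2\rangle}{\langle p_1\rangle^2},\qquad 
\mathcal M=\frac{\langle p_1^2\rangle}{\langle p_1\rangle^2}=1+\Big(\frac{\Delta K}{K}\Big)^2,\qquad 
\mathcal K_{\rm loc}=\frac{p_2}{p_1^2}.\tag{3}$$

For noninteracting electrons at low temperature, $p_1$ is the local density of states and $p_2=p_1^2$. Each nucleus then obeys the Korringa relation, and $\mathcal K=\mathcal M$ measures only the linewidth.

With interactions, $p_1$ and $p_2$ become distinct random variables. Our main result, Eq. (17), governs their joint evolution with length scale. It is derived in the leading-logarithm limit, $k_F\lambda\to\infty$ at fixed $s$, with no expansion in $s$ or in the interaction. Equation (18) is the resulting replacement for Eq. (1), and Eq. (28) is the three-dimensional result.

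## The Calculation

We start from Finkel'stein's replicated sigma model [11,12]. We assume spin rotation symmetry, apart from a weak field $\mathbf B$, and omit the interaction in the Cooper channel. We treat broken time reversal first and restore the cooperons afterwards. The weight is $e^{-S}$, with

$$S=\frac{\pi\rho_0}{4}\int d\mathbf r\Big\{{\rm Tr}\big[D(\nabla Q)^2-4z(\varepsilon-ix\,\mathbf B\cdot\boldsymbol\sigma)Q\big]+\pi T\sum_{\alpha m\mu}\Gamma_\mu\,{\rm Tr}(I^\alpha_m\sigma_\mu Q)\,{\rm Tr}(I^\alpha_{-m}\sigma_\mu Q)\Big\}.\tag{4}$$

The matrix $Q$ carries replica, spin and Matsubara indices. It obeys $Q^2=1$ and ${\rm Tr}\,Q=0$, and its saddle point is $\Lambda={\rm sgn}\,\varepsilon$. The matrix $I_m^\alpha$ raises the frequency by $\omega_m=2\pi Tm$ in replica $\alpha$. The one-spin density of states is $\rho_0$, and $z$ is the frequency renormalization.

The triplet amplitudes are $\Gamma_{1,2,3}=z(x-1)$ and the uniform susceptibility is $\chi=2\rho_0zx$. Thus $x$ is the running Stoner factor. In the SA model its initial value is $x_0=1/(1-U\rho_0)$. The bare and triplet propagators are

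$$\mathcal D=\frac1{Dq^2+z|\omega|},\qquad \mathcal D_t=\frac1{Dq^2+zx|\omega|}.\tag{5}$$

We write $\int_q=\int d^dq/(2\pi)^d$. In two dimensions we measure a momentum shell by

$$\delta s=\frac1{\pi\rho_0}\int_{q\in\rm shell}\frac1{Dq^2}=t\,\delta\ln q^{-2},\qquad t=\frac1{4\pi^2\rho_0D}.\tag{6}$$

Here $t$ is the sheet resistance in units of $2\pi^2\hbar/e^2$. Initially $t=1/\pi k_F\lambda$, so $s$ generalizes the logarithm in Eq. (1).

For the Coulomb interaction, $\Gamma_0=-z$, the known one-loop equations are [11,12]

$$\frac{dx}{ds}=\frac{x^2}{2},\qquad \frac{d\ln\chi}{ds}=2(x-1).\tag{7}$$

Thus $x$ diverges at $s=2/x_0$, while $t$ remains of the order of its initial value. For a short-range repulsion, $x^2$ is replaced by $x(x-1-\Gamma_0/z)$. This affects neither our first-order nor our large-$x$ results.

The second of Eqs. (7) comes from the $B^2$ term of the Gaussian free energy
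$T\sum_{m>0,\pm}\int_q\ln[(\mathcal D_t^{-1}\pm2izxB)/(\mathcal D^{-1}\pm2izxB)]$. In any dimension that term gives

$$\frac{\delta\chi}{\chi}=\frac{4zx}{\rho_0}\,T\sum_{m>0}\int_q(\mathcal D^2-\mathcal D_t^2).\tag{8}$$

We now apply a field $\mathbf h^\alpha(\tau)$ at the nucleus, and write $H=i\pi\sum_{\alpha m}\mathbf h^\alpha_m\cdot\boldsymbol\sigma\,I^\alpha_m$. For free electrons this multiplies the weight by $\det[1-\rho_0HQ(\mathbf r)]$, the vertex familiar from magnetic impurities [15]. In a Fermi liquid, $\rho_0$ is replaced by the matrix $N$ of the statically screened field between states on the Fermi surface. The factor becomes

$$\mathcal F=\exp\Big(-\sum_{k\ge1}\frac{p_kX_k}{k}\Big),\qquad X_k={\rm Tr}\,[HQ(\mathbf r)]^k-2\delta_{k1}\sum_\alpha\int d\tau\,\mathbf h^\alpha\cdot\mathbf B,\tag{9}$$

with initial values $p_k={\rm tr}\,N^k$. The last term is the static part of the spin response.

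The initial $p_2/p_1^2$ is the Korringa ratio $\mathcal K_0$ of the clean metal. In the two-dimensional SA model the screening factor equals $x_0$ for all $q\le2k_F$. There $p_k=(\rho_0x_0)^k$ and $\mathcal K_0=1$.

Terms in which two sources act at the same time in the same replica contribute neither to the shift nor to $\chi''$. Integration over $Q$ leaves such terms of the same kind, so we may drop them. Formally, we write $H$ as a sum of smooth pieces with disjoint supports and keep terms at most linear in each piece. We may then set $H^2=0$.

We shall show that each momentum shell turns $\mathcal F$ into an average of factors of the same form. When the flow stops we may put $Q=\Lambda$, which gives

$$\ln\mathcal F=\sum_\alpha\Big[2p_1\int d\tau\,\mathbf h^\alpha\cdot\mathbf B-2\pi^2p_2\sum_m|m|\,|\mathbf h^\alpha_m|^2+O(h^3)\Big].\tag{10}$$

This is a sum over replicas of the generating function of one sample, with local moment $2p_1\mathbf B$ and $\chi(\mathbf r,\mathbf r;i\omega)={\rm const}-2\pi p_2|\omega|$. The moments of the final couplings $p_1,p_2$ are therefore the disorder moments of the quantities in Eq. (2).

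To integrate out a shell at $E=Dq^2$, replace $Q$ by $Q+W-QW^2/2$, where $WQ=-QW$. The slow field $Q$ may be taken uniform in space, since gradients give irrelevant local operators. It differs from $\Lambda$ only in a window $|\varepsilon|\lesssim\Omega$, which also contains the frequencies of $H$, and $zx\Omega\ll E$. The quadratic action is

$$S_2=\frac{\pi\rho_0}{4}\int d\mathbf r\Big\{{\rm Tr}\big[D(\nabla W)^2+2\mathcal HQW^2\big]+\pi T\sum\Gamma_\mu{\rm Tr}(I^\alpha_m\sigma_\mu W){\rm Tr}(I^\alpha_{-m}\sigma_\mu W)\Big\},$$

$$\mathcal H=z\varepsilon-izx\,\mathbf B\cdot\boldsymbol\sigma-\frac{\pi T}{2}\sum\Gamma_\mu I^\alpha_m\sigma_\mu\,{\rm Tr}(I^\alpha_{-m}\sigma_\mu Q).\tag{11}$$

The interaction appears twice, as a molecular field in $\mathcal H$ and as the last term of $S_2$, which we call the exchange term. The propagator of $W$ is the propagator without exchange plus an exchange correction. At one loop their contributions add.

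Consider first the part without exchange. Put $P_\pm=(1\pm Q)/2$ and $G_\pm=P_\pm\exp(\mp\theta P_\pm\mathcal HP_\pm)$. Let a bar denote the average $E\int_0^\infty d\theta\,e^{-E\theta}(\cdots)$. Inverting the quadratic form gives

$$\begin{aligned}
\langle{\rm Tr}AW\;{\rm Tr}A'W\rangle_W&=2\delta s\sum_\pm\overline{{\rm Tr}(AG_\pm A'G_\mp)},\\
\langle{\rm Tr}\,AWA'W\rangle_W&=2\delta s\sum_\pm\overline{{\rm Tr}(AG_\pm)\,{\rm Tr}(A'G_\mp)}.
\end{aligned}\tag{12}$$

With $A_k=(HQ)^{k-1}H$, the variation of $X_k$ is

$$\delta X_k=k\,{\rm Tr}A_kW+\frac k2\sum_{j=1}^{k-1}{\rm Tr}\,A_jWA_{k-j}W-\frac k2{\rm Tr}\,A_kQW^2 .$$

The average of the last term contains ${\rm Tr}\,G_\pm$, which vanishes in the replica limit up to irrelevant terms.

In the first of Eqs. (12), $P_\pm A_kP_\mp$ is confined to the slow window, so $G_\pm$ may be replaced by $P_\pm$. Since ${\rm Tr}A_kA_l$ contains $H^2$, we get $\langle\delta X_k\,\delta X_l\rangle_W=-kl\,X_{k+l}\,\delta s$.

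In the second we need ${\rm Tr}A_jG_\pm$. For $j\ge2$, $A_j$ vanishes outside the window, because there $Q=\pm1$ and $H^2=0$. Hence ${\rm Tr}A_jG_\pm=\pm X_j/2$.

For $j=1$ the trace extends to high frequencies. The term of first order in $\theta(\mathcal H-z\varepsilon)$ is multiplied by $\sum_{\varepsilon>0}e^{-\theta z\varepsilon}\simeq1/(2\pi Tz\theta)$, and so it survives. Higher orders are small in $zx\Omega/E$. Thus

$${\rm Tr}\,HG_\pm=\pm\frac12{\rm Tr}HQ\mp\frac1{2\pi z}\sum_\alpha\int d\tau\,{\rm tr}_\sigma\big[H(\mathcal H-z\varepsilon)\big]=\pm\frac x2X_1.\tag{13}$$

In the last step the molecular field supplies $\pm\frac12(x-1){\rm Tr}HQ$ and the Zeeman term supplies $\mp x\sum_\alpha\int\mathbf h^\alpha\cdot\mathbf B$. They assemble into the combination $X_1$ of Eq. (9), as spin conservation requires.

Define $c_1=x$ and $c_k=1$ for $k\ge2$. The part without exchange then acts on any function of the $X_k$ as $\delta s$ times

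$$-\frac12\sum_{k,l\ge1}\Big[kl\,X_{k+l}\frac{\partial^2}{\partial X_k\partial X_l}+(k+l)\,c_kc_l\,X_kX_l\frac{\partial}{\partial X_{k+l}}\Big].\tag{14}$$

We turn to the exchange correction, for which we use the idea of absorbing a fluctuating potential into a gauge rotation [16]. Decouple the exchange term by a Gaussian field $\phi=\sum\phi^\alpha_{\mu m}I^\alpha_m\sigma_\mu$. The correction to the propagator is the covariance of the linear response $W_\phi$.

Slow components of $\phi$ contribute only at relative order $zx\Omega/E$. For a fast component, $P_+\phi P_-$ is nonzero only for $m>0$ and $P_-\phi P_+$ only for $m<0$. Each is multiplied by $\mathcal D(\omega_m)$. Since $[Y,Q]=2P_-YP_+-2P_+YP_-$, we have $W_\phi=i[Y,Q]$ with $Y^\alpha_{\mu m}\propto{\rm sgn}(m)\,\mathcal D\,\phi^\alpha_{\mu m}$.

The covariance of $Y$ can be read off at $Q=\Lambda$. The triplet exchange term acts only on the modes $W_{n,n-m}=\sigma_\mu\psi/\sqrt{2m}$, $0\le n<m$. It changes the variance of $\psi$ from $2\mathcal D/\pi\rho_0$ to $2\mathcal D_t/\pi\rho_0$. Since $\psi=-2i\sqrt{2m}\,Y_{\mu m}$, each triplet component has

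$$y(\omega_m)\equiv\langle Y_{\mu m}Y_{\mu,-m}\rangle=-\frac{Tz(x-1)}{2\rho_0}\int_q\mathcal D\mathcal D_t,\qquad \sum_my(\omega_m)=-\frac{\delta s}2\ln x .\tag{15}$$

The second relation uses $\int_0^\infty d\omega\,z(x-1)\mathcal D\mathcal D_t=(\ln x)/E$.

To second order in $Y$ we have the identity

$$Q+W_\phi-\tfrac12QW_\phi^2=e^{iY}Qe^{-iY}-\tfrac12Q\,[Q,YQY].\tag{16}$$

The commutator averages to zero. Inside the slow window $I_mQI_{-m}=-{\rm sgn}\,m$, and the terms $\pm m$ cancel. Where $I_mQI_{-m}$ is nontrivial, $Q=\pm1$.

The exchange correction is thus a random rotation $H\to e^{-iY}He^{iY}$. The singlet part commutes with $H$, so the Coulomb zero-bias anomaly drops out. Different sources are rotated independently, because $Y$ is diagonal in replicas and fast. Each is multiplied by $1-4\sum_my=1+2\delta s\ln x$. Hence $\delta X_k=2k\ln x\,X_k\,\delta s$ for $k\ge2$.

In this argument we neglected corrections of relative order $zx\Omega/E$ to $W_\phi$ and its covariance. They matter only when multiplied by a second unrestricted frequency sum, that is, when a fast frequency runs around a whole trace. At such frequencies $Q=\pm1$, and all other factors are local in time and replica. For $k\ge2$ the trace then vanishes because the sources have disjoint supports.

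For $k=1$ it does not vanish. But ${\rm Tr}HW_\phi=0$ for fast $\phi$, so exchange never connects $X_1$ to another factor, and $X_1$ is renormalized as if it stood alone. It is the spin density, whose vertex in Eq. (4) is $\chi/2$. Equation (7) therefore gives $\delta X_1=2(x-1)X_1\,\delta s$.

Now restore time reversal. The matrices are doubled, and each trace in Eqs. (4) and (9) acquires a factor $1/2$ [12,15]. The matrices $Q$, $H$, $W$ and $A_k$ are invariant under $A\to\tilde A=CA^{\rm T}C^{-1}$, where $C^{\rm T}=-C$. The propagator is twice the previous one, projected by $W\to(W+\tilde W)/2$.

In terms of the full doubled traces, the first right side of Eq. (12) is then doubled. The second acquires a cooperon term equal to minus the original first right side, with the sign coming from $C^{\rm T}=-C$. This term is confined to the slow window and carries no factor $x$. Restoring the factors $1/2$, we find three consequences:

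- The first term of Eq. (14) is unchanged.
- The second term of Eq. (14) is doubled.
- $\delta X_k$ gains a term $\frac12k(k-1)X_k\,\delta s$.

The exchange correction is unchanged. The only new elements of the commutator in Eq. (16) connect $\varepsilon\simeq\omega_m$ to $\varepsilon\simeq-\omega_m$, and $A_k$ has no such elements.

It remains to transfer the flow to the couplings. Write $\partial_k=\partial/\partial p_k$, and use $\partial\mathcal F/\partial X_k=-p_k\mathcal F/k$ and $X_k\mathcal F=-k\,\partial_k\mathcal F$. Let $b=2$ with time reversal and $b=1$ without. For any polynomial $f$ of the $p_k$ we obtain $d\langle f\rangle/ds=\langle\mathcal Lf\rangle$, where

$$\boxed{\begin{gathered}\mathcal L=\frac12\sum_{k,l\ge1}\Big[b\,kl\,c_kc_l\,p_{k+l}\,\partial_k\partial_l+(k+l)\,p_kp_l\,\partial_{k+l}\Big]+\sum_{k\ge1}\gamma_k\,p_k\partial_k,\\ 
\gamma_1=2(x-1),\qquad \gamma_k=2k\ln x+\tfrac12(b-1)k(k-1)\quad(k\ge2).\end{gathered}}\tag{17}$$

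If $p_k$ is assigned weight $k$, then $\mathcal L$ preserves weight. Every moment therefore belongs to a finite closed linear system.

Two checks are available. Without interactions, $x=1$ and initially $p_k=\rho_0^k$. Every moment of weight $n$ then grows as $\exp[bn(n-1)s/2]$, which is the known result [8]. The corresponding noninteracting renormalization of the impurity vertex is treated in Ref. [17].

The term $4\ln x\simeq4U\rho_0$ in $\gamma_2$ can be checked without replicas, for $b=1$ and to first order in $U$. The Hartree shift of the levels raises the density of states by the fraction $U\rho_0s$ [10], and so raises $p_2$ by the fraction $2U\rho_0s$. Screening adds $2U\int d\mathbf r'\,\Pi(\mathbf r,\mathbf r')|\rho(\mathbf r,\mathbf r')|^2$, where $\Pi$ is the static one-spin bubble and $\rho$ is the spectral function at the Fermi level. The two-diffuson part of this is $2U\rho_0^2\int_q(\pi Dq^2)^{-1}$, a further fraction $2U\rho_0s$. The sum is $4U\rho_0s$, as required.

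The flow stops at the thermal length. Hence $s=\int t\,d\xi$, with $\xi=\ln(1/T\tau_e)$ and $\tau_e$ the elastic time. Spin diffusion itself continues down to a frequency $\omega_c$, the larger of the electron Larmor frequency and the electron spin relaxation rate. This adds the ordinary diffusive term $p_1^2\,t\ln(T/\omega_c)$ to $p_2$. We take $\omega_c\lesssim T$ and $\ln(T/\omega_c)\ll\xi$, and omit it.

Applying Eq. (17) to $p_1$, $p_1^2$ and $p_2$ gives

$$\frac{d\mathcal K}{ds}=\mathcal M+\big[b-1-4(x-1-\ln x)\big]\mathcal K,\qquad \frac{d\mathcal M}{ds}=b\,x^2\,\mathcal K .\tag{18}$$

The initial values are $\mathcal K=\mathcal K_0$ and $\mathcal M=1$. From Eq. (7),

$$x=\frac{x_0}{1-x_0s/2},\qquad \frac K{K_0}=\Big(\frac x{x_0}\Big)^4e^{4/x-4/x_0}.\tag{19}$$

Equation (1) results from keeping only the term $\mathcal M$ in $d\mathcal K/ds$ and setting it to unity. For $\mathcal K_0=1$ the complete first-order result is

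$$\mathcal K=1+\big[b-4(x_0-1-\ln x_0)\big]s+O(s^2).\tag{20}$$

We next solve the flow at large $x$. Put $v_k=x^{k-1}p_k$ and use $\ln x$ as the flow variable, so that $ds=(2/x)\,d\ln x$. Up to coefficients of order $(\ln x)/x$, the generator becomes

$$\mathcal L_\infty=b\,v_2\frac{\partial^2}{\partial v_1^2}+4v_1\frac{\partial}{\partial v_1}+\sum_{k\ge2}\Big[(k-1)v_k+k\sum_{j=1}^{k-1}v_jv_{k-j}\Big]\frac{\partial}{\partial v_k}.\tag{21}$$

This closes on the two measurable variables $v_1$ and $v_2$. On $e_j=v_1^{2j}v_2^{\,n-j}$, with $0\le j\le n$,

$$\mathcal L_\infty e_j=2bj(2j-1)\,e_{j-1}+(7j+n)\,e_j+2(n-j)\,e_{j+1}.\tag{22}$$

The off-diagonal entries are positive, so the largest eigenvalue $\nu_n$ of this matrix is simple.

It is also the largest eigenvalue among all monomials of weight $2n$. To see this, multiply the monomials in $v_1,v_2$ of any given weight by $v_1$. This adds 4 to the diagonal and lowers no off-diagonal entry, so the top eigenvalue rises by at least 4 per unit of weight. A factor $v_k$ with $k\ge3$ enters Eq. (21) triangularly and adds only $k-1$.

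The neglected coefficients are integrable in $\ln x$, so they change only amplitudes. The leading amplitude is nonzero if the initial $p_k$ are positive, as in the SA model, because all off-diagonal coefficients of Eq. (17) are nonnegative. With $K\propto x^4$ we conclude that

$$\big\langle(1/T_1T)^n\big\rangle\propto K^{(\nu_n-n)/4},\qquad \nu_1=\frac{9+\sqrt{49+16b}}2 .\tag{23}$$

The next exponent, $\nu_2$, is the largest root of $(\nu-2)(\nu-9)(\nu-16)=16b(2\nu-11)$. It is $20.51$ for $b=2$ and $18.62$ for $b=1$.

If $x_0\gg1$, Eq. (22) holds along the whole flow. Take $n=1$, $b=2$ and $\mathcal K_0=1$, which is the SA model near its Stoner point. The eigenvalues are 9 and 0, and initially $e_1/e_0=1/x_0\to0$. Thus $\langle v_2\rangle\propto(x/x_0)^9+8$. Dividing by $xK^2$ gives

$$\mathcal K=\frac19+\frac89\Big(\frac{K_0}{K}\Big)^{9/4},\tag{24}$$

with corrections of order $(\ln x_0)/x_0$.

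The distribution of $\mathcal K_{\rm loc}$ follows if we read $\mathcal L$ as a Fokker–Planck generator. This is the customary step [8], although rapidly growing moments need not fix a distribution uniquely. On functions of $w=v_1/\sqrt{v_2}$, Eq. (21) reduces to $b\,\partial_w^2+(\frac72w-w^3)\partial_w$. This is a confined one-dimensional diffusion, whose unique stationary law is

$$P(w)\propto\exp\Big[-\frac{(w^2-7/2)^2}{4b}\Big],\qquad w^2=\frac1{x\,\mathcal K_{\rm loc}}.\tag{25}$$

Finally we treat three dimensions. There the loop corrections vanish at long distances. One loop around $Q=\Lambda$, with the zero-temperature values of $D$, $z$, $x$ and the couplings, gives the leading temperature dependence.

The contraction of $X_1^2$ and the cooperon term are independent of $T$ at this order. Dephasing of the cooperon is subleading when $T\tau_\varphi\gg1$. What remains is the rotation of $X_2$, and at $Q=\Lambda$ the form $W_\phi=i[Y,\Lambda]$ is exact for every $m$. The rotation multiplies $\mathbf h(\tau)\cdot\mathbf h(0)$ by $1+8\sum_my(\omega_m)(e^{-i\omega_m\tau}-1)$. In the local susceptibility, for $\omega_n>0$, it therefore replaces $\omega_n$ by

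$$\omega_n+8\sum_my(\omega_m)\big(|\omega_n-\omega_m|-\omega_n\big)=\omega_n+16\sum_{j\ge1}\omega_j\,y(\omega_j+\omega_n).\tag{26}$$

The last form is analytic for ${\rm Re}\,\omega_n>0$. Its slope at the origin gives $\delta\ln\langle p_2\rangle=16\sum_{j\ge1}\omega_jy'(\omega_j)$.

The momentum integrals in Eqs. (15) and (8) are

$$y(\omega)=-\frac{T\sqrt z\,(\sqrt x-1)}{8\pi\rho_0D^{3/2}\sqrt\omega},\qquad \int_q(\mathcal D^2-\mathcal D_t^2)=\frac{1-x^{-1/2}}{8\pi D^{3/2}\sqrt{z\omega}}.\tag{27}$$

With a smooth cutoff, $2\pi T\sum_{j\ge1}\omega_j^{-1/2}={\rm const}+\zeta(\frac12)\sqrt{2\pi T}+\cdots$, where $\zeta(\frac12)\simeq-1.46$. Relative to their values at $T=0$, the three NMR quantities thus change by

$$\begin{gathered}\delta\ln\frac1{T_1T}=2(\sqrt x-1)\,g,\qquad \delta\ln K=\sqrt x(\sqrt x-1)\,g,\qquad \delta\ln\mathcal K=-2(\sqrt x-1)^2g,\\ 
g=\frac{\zeta(\frac12)\sqrt{2\pi zT}}{4\pi^2\rho_0D^{3/2}}.\end{gathered}\tag{28}$$

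The middle formula is the known anomaly of the susceptibility [10].

## Conclusions

Diffusion does not always enhance the Korringa ratio. The first-order correction in Eq. (20) changes sign at $x_0=2.36$ ($U\rho_0=0.58$) with time reversal, and at $x_0=1.88$ ($U\rho_0=0.47$) without it. Near the Stoner point, where Eq. (1) predicts an increase, Eq. (24) gives a fall from 1 to 1/9.

At large $x$ the mean rate scales as $1/T_1T\propto K^2$ for $b=2$, and as $K^{(7+\sqrt{65})/8}\simeq K^{1.88}$ for $b=1$. The first of these resembles the Korringa law, but the relaxation is very inhomogeneous. The relative variance of $1/T_1$ grows as $K^{0.63}$, so the recovery should be nonexponential unless nuclear spin diffusion averages it. By Eq. (25), a typical nucleus has $\mathcal K_{\rm loc}$ of order $1/x$, far below $\mathcal K$.

Equations (7) and (18) also answer the question in our title. With $\xi=\ln(1/T\tau_e)$,

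$$\mathcal K=\frac1{b\,t\,x^2}\,\frac{d}{d\xi}\Big(\frac{\Delta K}K\Big)^2,\qquad x=1+\frac1{2t}\frac{d\ln K}{d\xi}.\tag{29}$$

In a dirty film, the Korringa ratio measures the rate at which the line broadens on cooling. Equation (29) involves only the shift, its spread, the mean rate and the sheet resistance. It can be tested without knowing $U$, $\rho_0$ or $\mathcal K_0$.

In three dimensions the leading temperature dependence is $\sqrt T$, which dominates the $T^2$ term of the RPA treatment [7]. When the temperature is varied, Eq. (28) gives

$$\lim_{T\to0}\frac{d\ln(1/T_1T)}{d\ln K}=\frac2{\sqrt x}\qquad(x\neq1).\tag{30}$$

SA proposed to infer the Stoner factor from a similar derivative, taken with respect to pressure or composition. That requires a band model and a value of $k_F\lambda$, whereas Eq. (30) requires neither. It also shows that substituting $\chi(T)$ into the Korringa law overestimates the low-temperature variation of $1/T_1T$ by the factor $\sqrt x$.

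These results have the status of a controlled one-loop calculation. The large-$x$ formulas take $t\to0$ first, and in a given film they fail at the latest when $tx\sim1$. We have not recalculated the nonuniversal, temperature-independent enhancement in three dimensions. We have also left out spin-orbit scattering, pairing fluctuations, and the rare regions that form local moments [18]. The GaAs samples of Ref. [14] have $k_F\lambda\simeq1.7$, and we do not claim to explain their power law. Weakly disordered, exchange-enhanced metals of light elements, measured in low field, would be the appropriate test of Eqs. (29) and (30).
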